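\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Bin}{\mathsf{Binom}}
\newcommand{\Pd}{\mathcal{P}_d}
\newcommand{\Pseq}{\Pi_{\mathsf{seq}}}

\title{A Short Proof of the Pointwise Bounds for\\ Communication-Constrained Distribution Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a distribution $p$ on $d$ symbols from $n$ samples, each compressed to $b$ bits. Chen, Kairouz and \"Ozg\"ur proved that a two-round scheme attains $\ell_2$ error $O\big(\frac1n+\frac{\norm{p}_{1/2}}{n2^b}\big)$ at every $p$ once $n$ is large. We give a short proof of this theorem. Each client reports whether and where its sample occurs in a public random list, and the second-round lists are drawn in proportion to $\sqrt{\text{first-round count}+1}$. The analysis consists of one binomial moment and the Cauchy--Schwarz inequality. It needs no concentration bound, case analysis or grouping algorithm, it removes a logarithm from the second-order term, and it also gives the $\ell_1$ bound.

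We also give a short proof of a local minimax lower bound that matches the upper bound up to a universal constant, closing the logarithmic gap in earlier work.
\end{abstract}

\section{Introduction}

When samples are held by separate devices and must be compressed before they are sent, learning their distribution becomes harder. With $n$ samples from an alphabet of size $d$ and $b\le\log_2 d$ bits per sample, the worst-case squared error for large $n$ is of order $d/(n2^b)$ \cite{HMOW,HOW,BHO}. Without compression it is of order $1/n$.

Many distributions are far easier than the worst case. Chen, Kairouz and \"Ozg\"ur \cite{CKO} showed that one scheme, which knows nothing about the target $p$, replaces $d$ by the half-norm $\norm{p}_{1/2}=(\sum_j\sqrt{p_j})^2$. Their idea is to estimate $p$ roughly with half of the clients, and then to devote to symbol $j$ a share of the other clients proportional to $\sqrt{p_j}$. The difficulty is that the rough estimate may be much too small, which starves a symbol of samples. Their proof handles this with a Chernoff bound and a union bound, a floor and a cap on each share, and a division of the alphabet into three classes. A separate algorithm assigns the clients to overlapping groups.

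\medskip\noindent\textbf{Our contributions}\quad
We prove their main theorem \cite[Theorem~2.1]{CKO} without any of these steps. The bound holds for all $n$ and $p$, and is stronger by a factor $\log(nd)$ in its last term. The scheme is in Section~\ref{sec:scheme} and its whole analysis is Section~\ref{sec:upper}. Changing one exponent gives their $\ell_1$ theorem.

We also reprove their local lower bound, with the full half-norm in place of $\norm{p}_{(1+\delta)/2}$ or $\norm{p}_{1/2}/\log d$. The neighborhood radius in their statement of this bound has to be corrected; see Remark~\ref{rmk:compare}.

\medskip\noindent\textbf{Our techniques}\quad
The error depends on the first round only through the \emph{expected reciprocals} of the shares, so we bound these directly. A binomial count $K$ satisfies $\E\frac1{K+1}\le\frac1{\E K}$, however small its mean. Hence adding one to each count is enough protection against underestimates. To realize the shares we draw independent random lists. These respect the bit budget automatically, so nothing needs to be rounded, capped or scheduled.

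For the lower bound, we bound the diagonal of the Fisher information matrix with \emph{weights} given by $p$. The half-norm then comes from Cauchy--Schwarz, and there is no sub-model dimension to optimize.

\subsection{Notation and Setup}

We use the model of \cite{CKO}. Let $\Pd$ be the set of distributions on $[d]=\{1,\dots,d\}$. Clients $1,\dots,n$ hold independent samples $X_1,\dots,X_n\sim p\in\Pd$ and speak in turn. Client $s$ broadcasts a message $Y_s$ from an alphabet of size at most $2^b$, where $b\ge1$ is an integer. The message is a possibly randomized function of $X_s$, the earlier messages, and randomness shared by all clients and the server. The server then outputs an estimate $\check p\in\mathbb R^d$. The class of these sequentially interactive schemes is $\Pseq$. Shared randomness is only a convenience for us (Appendix~\ref{app:det}).

The $\ell_2$ error is $\E\norm{\check p-p}_2^2$ and the $\ell_1$ error is $\E\norm{\check p-p}_1$. For $\alpha>0$ we write $\norm{p}_\alpha=(\sum_jp_j^\alpha)^{1/\alpha}$. Throughout,
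\[
S=\sum_{j}\sqrt{p_j},\qquad\text{so that}\qquad 1\le S^2=\norm{p}_{1/2}\le d .
\]

\subsection{Related works}

Worst-case rates were established in \cite{HMOW,HOW,ACT,BHO}, and rates for sparse distributions in \cite{AKLS,CKOsparse}. The closest work is \cite{CKO}. The two-round design and the exponents $1/2$ and $1/3$ are theirs, and we know of no other proof of their pointwise upper bounds. Chen and \"Ozg\"ur \cite{CO} quote those upper bounds and extend the lower bound to $\ell_q$ losses, still with a logarithmic gap. Yuan, Guo and Huang \cite{YGH} use a related two-round allocation, again with a floor and a cap, to obtain worst-case rates when clients hold several samples.

Our tools are classical. Sampling in proportion to standard deviations is Neyman allocation \cite{Neyman}, and dividing by an inclusion probability is the Horvitz--Thompson estimator \cite{HT}. The inverse binomial moment appears in \cite{CS} and is standard in the analysis of add-one estimators \cite{KOPS}. Sending an index into a public random sequence is familiar from channel simulation \cite{HJMR}. The lower bound follows the Fisher information method of Barnes, Han and \"Ozg\"ur \cite{BHO}, which rests on the van Trees inequality \cite{GL}, and it perturbs symbols in pairs as in Paninski \cite{Paninski}. What is new is the way these tools are combined. We prove every fact that we use from these sources.

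\paragraph{Organization}
Section~\ref{sec:results} states the results and Section~\ref{sec:examples} gives examples. Section~\ref{sec:scheme} describes the scheme and Section~\ref{sec:upper} proves the main theorem. Section~\ref{sec:lower}, which can be read independently, proves the lower bounds.

\section{Main results}\label{sec:results}

We begin with the main theorem.

\begin{theorem}[Local $\ell_2$ upper bound]\label{thm:l2}
For every $n$ and every $b\le\lfloor\log_2d\rfloor$, there is a two-round scheme in $\Pseq$ such that for all $p\in\Pd$,
\[
\E\norm{\check p-p}_2^2\le\frac3n+\frac{9\norm{p}_{1/2}}{n2^b}+\frac{36\,d^3}{(n2^b)^2}.
\]
In particular, the error is $O\big(\frac1n+\frac{\norm{p}_{1/2}}{n2^b}\big)$ when $n2^b\ge d^3/\norm{p}_{1/2}$.
\end{theorem}

\begin{theorem}[Local $\ell_1$ upper bound]\label{thm:l1}
For every $n$ and every $b\le\lfloor\log_2d\rfloor$, there is a two-round scheme in $\Pseq$ such that for all $p\in\Pd$,
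\[
\E\norm{\check p-p}_1\le\sqrt{\frac{3\norm{p}_{1/2}}n}+\sqrt{\frac{10\norm{p}_{1/3}}{n2^b}}+\sqrt{\frac{24\,d^4}{(n2^b)^2}}.
\]
\end{theorem}

These imply Theorems 2.1 and 2.2 of \cite{CKO}, which have $d^3\log(nd)$ and $d^4\log(nd)$ in place of $d^3$ and $d^4$. They are proved in Section~\ref{sec:upper} and Appendix~\ref{app:l1}.

We turn to lower bounds. For $B>0$, define a neighborhood of $p$ and its minimax error by
\[
\mathcal N(p,B)=\Big\{q\in\Pd:\ |q_j-p_j|\le\min\Big(\frac{p_j}2,\frac B{\sqrt n}\Big)\ \ \forall j\Big\},
\qquad
R(p,B)=\inf_{\Pseq}\ \sup_{q\in\mathcal N(p,B)}\E_q\norm{\check p-q}_2^2 .
\]

\begin{theorem}[Local minimax lower bound]\label{thm:lower}
There is a universal constant $c>0$ such that for all $n$, $b$, $B$ and all $p\in\Pd$ with $\max_jp_j\le2/3$,
\[
R(p,B)\ge c\,\max\left(\frac{\norm{p}_{1/2}}{n2^b+n/B^2+d^3/\norm{p}_{1/2}},\ \frac1{n+n/B^2+d}\right).
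\]
\end{theorem}

\begin{remark}\label{rmk:compare}
Theorem 2.4 of \cite{CKO} assumes $\frac12<p_1<\frac23$ and $n=\Omega(d^3\log d/\norm{p}_{1/2})$, and it uses the $\ell_\infty$ ball of radius $B/\sqrt n$, which contains $\mathcal N(p,B)$. Under these assumptions, Theorem~\ref{thm:lower} gives $\Omega(\norm{p}_{1/2}/(n2^b))$ for $B\ge2^{-b/2}$, and also $\Omega(1/n)$ for $B\ge1$. Since $\norm{p}_{1/2}\ge\norm{p}_{(1+\delta)/2}$, this strengthens their conclusion at these radii. Their statement allows $B$ to be as small as $\sqrt{\norm{p}_{1/2}/(d2^b)}$. At that radius it is false with constants independent of $d$. In fact, neither of our two conditions on $B$ can be relaxed by more than a constant factor (Appendix~\ref{app:radius}).
\end{remark}

\begin{corollary}\label{cor:match}
If $b\le\lfloor\log_2d\rfloor$, $B\ge1$, $\max_jp_j\le2/3$ and $n2^b\ge d^3/\norm{p}_{1/2}$, then up to universal constants
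\[
R(p,B)\asymp\frac1n+\frac{\norm{p}_{1/2}}{n2^b}.
\]
\end{corollary}

\begin{proof}
For the upper bound, apply Theorem~\ref{thm:l2} and note that $\norm{q}_{1/2}\le\frac32\norm{p}_{1/2}$ on $\mathcal N(p,B)$. For the lower bound, apply Theorem~\ref{thm:lower} and note that the hypotheses force $n\ge d$.
\end{proof}

In this regime, therefore, the rate $1/n$ is attainable exactly when $b\ge\log_2\norm{p}_{1/2}-O(1)$. The quantity $\log_2\norm{p}_{1/2}$ is the R\'enyi entropy of order $1/2$. The global lower bound \cite[Theorem~2.3]{CKO} follows as well.

\begin{corollary}[Global minimax lower bound]\label{cor:global}
If $2\le h\le d$ and $n2^b\ge h^2$, every scheme in $\Pseq$ has $\ell_2$ error $\Omega(h/(n2^b))$ at some $p$ with $\norm{p}_{1/2}\le h$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:lower} with $B=1$ to the uniform distribution on an alphabet of $\lfloor h\rfloor$ symbols. Every distribution on that alphabet has half-norm at most $h$.
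\end{proof}

\section{Examples}\label{sec:examples}

The following families are considered in \cite{CKO}. Assume that $b\le\lfloor\log_2d\rfloor$ and $n2^b\ge d^3$.

\paragraph{Sparse and geometric distributions}
If $p$ has at most $s$ nonzero entries, then $\norm{p}_{1/2}\le s$ and the $\ell_2$ error of our scheme is $O(\frac1n+\frac s{n2^b})$. If $p_j\propto\beta^j$ for a fixed $\beta\in(0,1)$, then $\norm{p}_{1/2}=O(1)$ and a single bit gives error $O(1/n)$.

\paragraph{The Zipf distribution with exponent two}
Let $p_j\propto j^{-2}$ and $d\ge7$. Then $p_1\le2/3$ and $\norm{p}_{1/2}\asymp\log^2d$, so Corollary~\ref{cor:match} gives $R(p,1)\asymp\frac1n+\frac{\log^2d}{n2^b}$. The lower-bound argument of \cite{CKO} passes through the quantity $\max_hh^2p_h$, which is of order one here. The weights in Section~\ref{sec:lower} recover the missing factor by using all scales of $p$ at once.

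\section{The random-list scheme}\label{sec:scheme}

If $n=1$, the output $\check p=0$ satisfies both upper bounds. So let $n\ge2$, and put
\[
m=\lfloor n/2\rfloor,\qquad L=2^b-1,\qquad\text{so that}\qquad m\ge n/3,\quad mL\ge n2^b/6,\quad L\le d .
\]

\paragraph{A round with list distribution $\pi$:}
Take $m$ new clients. For each of them, use the shared randomness to draw a list of $L$ independent symbols from $\pi$. The client sends the first position at which its sample occurs in its list, or $0$ if it does not occur. This takes $b$ bits, and it reveals the sample whenever the sample is listed.

Symbol $j$ is on a given list with probability $w(\pi_j)$, where $w(x)=1-(1-x)^L$. So the number of revealed samples equal to $j$ has distribution $\Bin(m,w(\pi_j)p_j)$. Since $(1-x)^L\le e^{-Lx}\le1/(1+Lx)$, we have
\begin{equation}\label{eq:w}
\frac1{w(x)}\le1+\frac1{Lx}\qquad(0<x\le1).
\end{equation}

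\paragraph{Round 1 (localization):}
Run a round with the uniform distribution, and let $K_j$ be the number of revealed samples equal to $j$.

\paragraph{Round 2 (refinement):}
Run a round with the distribution $\pi$ below. Let $N_j$ be the number of samples equal to $j$ revealed in this round, and output $\check p$, where
\[
\pi_j=\frac{\sqrt{K_j+1}}{\sum_k\sqrt{K_k+1}},\qquad\check p_j=\frac{N_j}{m\,w(\pi_j)}.
\]

\section{Analysis of the $\ell_2$ error (proof of Theorem~\ref{thm:l2})}\label{sec:upper}

A symbol with $p_j=0$ contributes no error, so fix $j$ with $p_j>0$. Given the first round, $\check p_j$ is unbiased and has variance at most $p_j/(m\,w(\pi_j))$. By \eqref{eq:w},
\begin{equation}\label{eq:var}
\E(\check p_j-p_j)^2\le\frac{p_j}m+\frac{p_j}{mL}\,\E\frac1{\pi_j}.
\end{equation}

To bound the last expectation, put $\varepsilon=1/(m\,w(1/d))$. Then each $K_k$ is binomial with mean $p_k/\varepsilon$, and $\varepsilon\le2d/(mL)$ by \eqref{eq:w}. A binomial variable $K$ satisfies $\E z^K\le e^{-(1-z)\E K}$ for $z\in[0,1]$, so
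\[
\E\frac1{K_j+1}=\int_0^1\E z^{K_j}\,dz\le\frac\varepsilon{p_j},
\qquad\text{while}\qquad
\E(K_k+1)=\frac{p_k+\varepsilon}\varepsilon .
\]
The Cauchy--Schwarz inequality, which needs no independence between the counts, gives
\begin{equation}\label{eq:key}
\E\sqrt{\frac{K_k+1}{K_j+1}}\le\sqrt{\frac{p_k+\varepsilon}{p_j}}\qquad\text{for every }k .
\end{equation}
Summing over $k$ yields $\E[1/\pi_j]\le(S+d\sqrt\varepsilon)/\sqrt{p_j}$. Insert this in \eqref{eq:var}, sum over $j$, and use $Sd\sqrt\varepsilon\le(S^2+d^2\varepsilon)/2$:
\[
\E\norm{\check p-p}_2^2\le\frac1m+\frac{S(S+d\sqrt\varepsilon)}{mL}
\le\frac1m+\frac{3S^2}{2mL}+\frac{d^3}{(mL)^2}.
\]
Since $m\ge n/3$ and $mL\ge n2^b/6$, the theorem follows.\qed

\section{The local minimax lower bound (proof of Theorem~\ref{thm:lower})}\label{sec:lower}

We bound the average error under a prior on $\mathcal N(p,B)$. It is enough to do so for each fixed value of the shared randomness and of the server's randomness.

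\paragraph{Pairing the symbols}
Relabel the symbols so that $p_1\ge\dots\ge p_d$. Put $u_i=p_{2i}$, where $i$ ranges over the indices $i\le d/2$ with $p_{2i}>0$. Then
\begin{equation}\label{eq:u}
\frac16\le\sum_iu_i\le\frac12,\qquad\sum_i\sqrt{u_i}\ge\frac S5 .
\end{equation}
Indeed, $p_{2i+1}\le u_i\le p_{2i-1}$ gives $1-p_1\le2\sum_iu_i\le1$ and $S-\sqrt{p_1}\le2\sum_i\sqrt{u_i}$. Moreover $S-\sqrt{p_1}\ge\sqrt{1-p_1}\ge\sqrt{p_1/2}$, so $S\le(1+\sqrt2)(S-\sqrt{p_1})$.

Let $r_i=\min(u_i/2,B/\sqrt n)$. For $t$ in the box $\prod_i[-r_i,r_i]$, define $q\in\mathcal N(p,B)$ by
\[
q_{2i-1}=p_{2i-1}+t_i,\qquad q_{2i}=p_{2i}-t_i,
\]
leaving the other entries of $p$ unchanged. Both of these entries are at least $u_i/2$. Let $P_t$ be the law of the transcript $Y^n$. Each $P_t(y)$ is a polynomial in $t$, and on the box it is either positive or identically zero; we discard the transcripts of the second kind. Write $\partial_i=\partial/\partial t_i$ and $I_i(t)=\E_t(\partial_i\log P_t(Y^n))^2$.

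\paragraph{Bounding the weighted Fisher information}

\begin{lemma}\label{lem:fisher}
For every $t$ in the box, $\sum_iu_iI_i(t)\le2n2^b$, and $u_iI_i(t)\le4n$ for each $i$.
\end{lemma}

\begin{proof}
Given the earlier messages, a client applies a channel $W(y|x)$ that does not depend on $t$. Its message has law $Q(y)=\sum_xq_xW(y|x)$, with derivative $\Delta_i(y)=W(y|2i-1)-W(y|2i)$ in $t_i$. Since the pairs are disjoint,
\begin{equation}\label{eq:dom}
\sum_iu_i|\Delta_i(y)|\le2\sum_i\big(q_{2i-1}W(y|2i-1)+q_{2i}W(y|2i)\big)\le2Q(y).
\end{equation}
The Fisher information of this message is $J_i=\sum_y\Delta_i(y)^2/Q(y)$, summed over $y$ with $Q(y)>0$. From \eqref{eq:dom} and $|\Delta_i(y)|\le1$ we get
\[
\sum_iu_iJ_i\le\sum_y2\le2\cdot2^b,\qquad u_iJ_i\le2\sum_y|\Delta_i(y)|\le4 .
\]
The score of the transcript is the sum of the $n$ conditional scores, which are martingale differences. Hence $I_i(t)$ is the sum over the clients of $\E_tJ_i$.
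\end{proof}

\paragraph{Bounding the $\ell_2$ error}
Draw the $t_i$ independently with densities $\frac{15}{16r_i}(1-t_i^2/r_i^2)^2$. The $i$th density vanishes at $\pm r_i$ and has Fisher information $10/r_i^2$. Let $F(t,y)$ be the joint density of $(t,Y^n)$, let $\bar I_i=\E I_i(t)$, and let $\hat t_i=p_{2i}-\check p_{2i}$. Integration by parts in $t_i$ gives $\E[(\hat t_i-t_i)\,\partial_i\log F]=1$. The score of $P_t$ has mean zero given $t$, so $\E(\partial_i\log F)^2=\bar I_i+10/r_i^2$. Cauchy--Schwarz now gives the van Trees inequality $\E(\hat t_i-t_i)^2\ge1/(\bar I_i+10/r_i^2)$.

Sum over $i$ and apply Cauchy--Schwarz again, with any weights $a_i\ge0$ that are not all zero. Since $1/r_i^2\le4/u_i^2+n/B^2$,
\begin{equation}\label{eq:vt}
\E\norm{\check p-q}_2^2\ge\sum_i\frac1{\bar I_i+10/r_i^2}
\ge\frac{\big(\sum_ia_i\big)^2}{\sum_ia_i^2\big(\bar I_i+40/u_i^2+10n/B^2\big)} .
\end{equation}

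\paragraph{Choosing the weights}
First take $a_i=\sqrt{u_i}$ if $\sqrt{u_i}\ge S/(5d)$, and $a_i=0$ otherwise. There are at most $d/2$ indices, so $\sum_ia_i\ge S/10$ by \eqref{eq:u}. Next take $a_i=u_i$. By Lemma~\ref{lem:fisher} and \eqref{eq:u}, these two choices bound \eqref{eq:vt} from below by
\[
\frac{S^2/100}{2n2^b+500\,d^3/S^2+5n/B^2}
\qquad\text{and}\qquad
\frac{1/36}{2n+20d+3n/B^2},
\]
respectively. These are the two bounds of the theorem.\qed

\section{Conclusion and open problems}

The pointwise upper bounds of \cite{CKO} follow from the single moment inequality \eqref{eq:key}, and the matching $\ell_2$ lower bound follows from the single pointwise inequality \eqref{eq:dom}. The two bounds meet once $n2^b\ge d^3/\norm{p}_{1/2}$. We have not determined the local error for smaller $n$. Nor do our arguments address the conjecture of \cite{CKO} that the pointwise rate requires interaction.

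\appendix

\section{Additional Remarks}

The proofs above do not depend on this section.

\subsection{Removing the shared randomness}\label{app:det}

The upper bounds also hold for deterministic schemes, with larger constants. If $mL<2d$, the last term of each bound is $\Omega(1)$ and the server can output $0$. Otherwise, implement a round with distribution $\pi$ by the wrap-around rule \cite{McN}. Write each symbol $j$ exactly $n_j=\min(m,\lceil mL\pi_j/2\rceil)$ times in a row, and deal the resulting sequence cyclically to the $m$ clients. Its length is at most $mL/2+d\le mL$, so each client receives a list of at most $L$ symbols. Symbol $j$ goes to $n_j$ distinct clients, so its count has distribution $\Bin(n_j,p_j)$, and
\[
\frac1{n_j}\le\frac1m+\frac2{mL\pi_j}.
\]
The analysis now applies with $n_j$ in place of $m\,w(\pi_j)$, this inequality in place of \eqref{eq:w}, and $\varepsilon\le3d/(mL)$.

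\subsection{The radius of the neighborhood}\label{app:radius}

Let $p=(\frac35,\frac25,0,\dots,0)$, so that $1\le\norm{p}_{1/2}<2$. Fix $d$, $b\le\lfloor\log_2d\rfloor$ and $B$. Consider the scheme that runs Round~1 and outputs $(\frac35,\frac25,\varepsilon K_3,\dots,\varepsilon K_d)$. Under $q$, the estimate $\varepsilon K_j$ is unbiased and has variance at most $\varepsilon q_j$. Hence, uniformly over $\norm{q-p}_\infty\le B/\sqrt n$, the $\ell_2$ error is at most
\[
\frac{2B^2}n+\frac{d\varepsilon B}{\sqrt n}=\frac{2B^2+o(1)}n\qquad(n\to\infty).
\]
So a lower bound of order $\norm{p}_{1/2}/(n2^b)$ requires $B=\Omega(2^{-b/2})$, and one of order $1/n$ requires $B=\Omega(1)$.

At the radius $B^2=\norm{p}_{1/2}/(d2^b)$ permitted in \cite[Theorem~2.4]{CKO}, the error above is at most $(4/d+o(1))/(n2^b)$. For large $d$, this contradicts the bound $c_1\norm{p}_{1/2}/(n2^b\log d)$ stated there. The proof in \cite{CKO} ends with the radius $B^2=d/(2^b\norm{p}_{1/2})$, which does satisfy $B\ge2^{-b/2}$.

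\subsection{Blackboard protocols}

Like the bound in \cite{CKO}, Theorem~\ref{thm:lower} extends to blackboard protocols. In these, clients write bits in an order determined by the transcript so far, and each client writes at most $b$ bits in total. Only Lemma~\ref{lem:fisher} needs a new proof, for which we use the factorization from \cite{HOW,BHO}.

Fix all the randomness of the protocol. Let $g_s(y,x)\in\{0,1\}$ indicate that the bits of client $s$ in the transcript $y$ are consistent with the sample $x$. Then $P_t(y)=\prod_sf_s(y)$, where $f_s(y)=\sum_xq_xg_s(y,x)$. Put $h_s=\prod_{s'\ne s}f_{s'}$ and $\Delta_{s,i}(y)=g_s(y,2i-1)-g_s(y,2i)$. Conditioning on $X_s=x$ shows that $\sum_yh_s(y)g_s(y,x)=1$. Letting client $s$ write fair coin flips shows that $\sum_yh_s(y)\le2^b$.

As in \eqref{eq:dom}, we have $\sum_iu_i|\Delta_{s,i}|\le2f_s$, so terms with $f_s(y)=0$ can be omitted. The score in $t_i$ is $\sum_s\Delta_{s,i}/f_s$. For $s\ne s'$, the expected product of the corresponding terms is $\sum_y\Delta_{s,i}\Delta_{s',i}\prod_{s''\ne s,s'}f_{s''}$. Expanding it gives four sums of conditional transcript probabilities, with total $1-1-1+1=0$. Therefore $I_i(t)=\sum_{s,y}h_s\Delta_{s,i}^2/f_s$, and
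\[
\sum_iu_iI_i(t)\le2\sum_{s,y}h_s\le2n2^b,\qquad u_iI_i(t)\le2\sum_{s,y}h_s|\Delta_{s,i}|\le4n .
\]

\section{Proof of Theorem~\ref{thm:l1}}\label{app:l1}

Use the scheme of Section~\ref{sec:scheme} with $\pi_j\propto(K_j+1)^{1/3}$. Put $T=\sum_jp_j^{1/3}$ and $x=d\varepsilon^{1/3}$, so that $T^3=\norm{p}_{1/3}$ and $x^3\le2d^4/(mL)$. For $p_j>0$, Jensen's inequality and \eqref{eq:key} give
\[
\E\frac1{\pi_j}=\sum_k\E\Big(\frac{K_k+1}{K_j+1}\Big)^{1/3}\le\sum_k\Big(\frac{p_k+\varepsilon}{p_j}\Big)^{1/3}\le\frac{T+x}{p_j^{1/3}} .
\]
Insert this in \eqref{eq:var}, take square roots, and sum over $j$. Since $T^2x\le(2T^3+x^3)/3$,
\[
\E\norm{\check p-p}_1\le\frac S{\sqrt m}+\sqrt{\frac{T^2(T+x)}{mL}}
\le\frac S{\sqrt m}+\sqrt{\frac{5T^3}{3mL}}+\sqrt{\frac{2d^4}{3(mL)^2}} .
\]
The bounds $m\ge n/3$ and $mL\ge n2^b/6$ finish the proof.\qed

\end{document}
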